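\documentclass[12pt, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\id}{\mathrm{id}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\medim}{\operatorname{medim}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\Cen}{\operatorname{Cen}}
\newcommand{\im}{\operatorname{im}}

\begin{document}

\title[Finite domination over Bernoulli shifts]%
{Finite domination and measured dimension over Bernoulli shifts of
hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\Gamma$ be a hyperbolic group, and let $R$ be the crossed product
ring of its \textsc{Bernoulli} shift. We show that an $R$-complex
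dominating the free resolution of the trivial module has measured
dimension bounded away from zero in every degree strictly between $0$
and the rational cohomological dimension of~$\Gamma$. This holds even
if the \textsc{Novikov} homology is trivial, in which case other
actions admit arbitrarily small dominations. Consequently the
homological analogue of the fixed price problem has a negative answer
in every positive degree.
\end{abstract}

\maketitle

\section{Finite domination over Bernoulli shifts}

\subsection*{Finite domination and its size}

A chain complex is {\it dominated\/} by a complex~$D$ if it is a
homotopy retract of~$D$. It is {\it finitely dominated\/} if $D$ can
be taken bounded, free and finitely generated. \textsc{Ranicki}
\cite{Ran} found a homological test for finite domination of complexes
over \textsc{Laurent} polynomial rings, and \textsc{H\"uttemann} and
\textsc{Steers} showed that the test needs nothing but a strong
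grading:

\begin{theorem}[{\cite[Theorem~1.3]{HS}}]
\label{thm:HS}
Let $R=\bigoplus_{k\in\bZ}R_k$ be a graded ring with $R_kR_l=R_{k+l}$
for all $k,l$. A bounded complex of finitely generated free
$R$-modules is finitely dominated over~$R_0$ precisely when it becomes
acyclic over the two \textsc{Novikov} rings $R(\!(t)\!)$ and
$R(\!(t^{-1})\!)$.
\end{theorem}

In group theory finite domination often serves a quantitative purpose.
If an infinite cyclic cover is finitely dominated, the $k$-fold cyclic
covers have chain models of bounded size, so the number of cells per
sheet tends to zero. This is why mapping tori have trivial
$L^2$-\textsc{Betti} numbers \cite{Lue}. Cells per sheet can be counted
for any probability measure preserving action of the group, and one
would like to know whether the saving is a property of the group or
only of the cyclic covers.

\medbreak

We answer this for hyperbolic groups: {\it over the \textsc{Bernoulli}
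shift no domination is small, in any intermediate degree}. The
definitions are as follows.

Let $\Gamma$ act on a standard probability space $(\Omega,\mu)$,
preserving the measure, and let $K$ be a field or~$\bZ$. Write
$\mathcal L$ for the ring of measurable functions $\Omega\to K$ with
finitely many values, modulo null sets, and $R=\mathcal L\rtimes\Gamma$
for the crossed product. A {\it marked projective\/} is a finite sum
$P=\bigoplus_i1_{A_i}R$ with $A_i\subseteq\Omega$ measurable; its {\it
dimension\/} is $\dim P=\sum_i\mu(A_i)$. If $C$ is a free resolution of
$K$ over~$K\Gamma$, then $C_R=C\otimes_{K\Gamma}R$ is a free resolution
of~$\mathcal L$.

\begin{definition}[{\cite[\S1.1]{LLMSU}}]
The {\it measured embedding dimension\/} $\medim_n^K(\Omega)$ is the
infimum of $\dim D_n$ over all augmented complexes $D\to\mathcal L$ of
marked projectives which receive an augmentation preserving chain map
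$\alpha\colon C_R\to D$ in degrees at most $n+1$.
\end{definition}

By the comparison theorem there is an augmentation preserving chain map
$\beta\colon D\to C_R$, so these are the complexes which dominate $C_R$
in the given range. The invariant is due to \textsc{Li},
\textsc{L\"oh}, \textsc{Moraschini}, \textsc{Sauer} and
\textsc{Uschold}. They show that for profinite actions it bounds
homology growth from above, and they raise the problem of its
dependence on the action, in analogy with \textsc{Gaboriau}'s fixed
price problem for cost \cite[\S1.4]{LLMSU}. Our main result is this:

\begin{theorem}
\label{thm:main}
Let $\Gamma$ be an infinite hyperbolic group and $K$ a field. Suppose
that $K$ has characteristic~$0$, or that $\Gamma$ is residually finite.
Let $\nu$ be the largest integer with $H^\nu(\Gamma;K\Gamma)\neq0$.
Then the \textsc{Bernoulli} shift $\Omega=[0,1]^\Gamma$ satisfies
\[
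\medim_n^K(\Omega)>0\qquad\text{for }0<n<\nu\ .
\]
\end{theorem}

For $K=\mathbb Q$ the number $\nu$ is the rational cohomological
dimension, and extension of scalars gives the same conclusion for
$\medim_n^\bZ$. For the fundamental group of a closed negatively curved
manifold, $\nu$ is the dimension of the manifold. The degrees $0$
and~$\nu$ cannot be included in general, as $\Gamma=\bZ$ shows.

\begin{corollary}
For every $n\geq1$ there is a hyperbolic group with two essentially
free actions such that, over $\bZ$ and over every field, $\medim_n$ is
zero for one action and positive for the other.
\end{corollary}

\begin{proof}
By \textsc{Llosa Isenrich} and \textsc{Py} \cite{LP} there is a
torsion-free cocompact lattice $\Gamma<\mathrm{PU}(n+1,1)$ with an
epimorphism $\chi\colon\Gamma\to\bZ$ whose kernel is of type~$F_n$. It
is hyperbolic and residually finite, and $\nu=2n+2$, so
Theorem~\ref{thm:main} applies. As second action take the product of
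the \textsc{Bernoulli} shift with the profinite integers, on which
$\Gamma$ acts through~$\chi$. The algebraic mapping torus gives
$\Gamma_k=\chi^{-1}(k\bZ)$ a free resolution $F$ of finite type whose
rank $b$ in degree~$n$ is independent of~$k$. Let $A$ be a fibre of the
projection $\Omega\to\bZ/k$. Then
$C_R\cong C\otimes_{K\Gamma_k}1_AR\simeq F\otimes_{K\Gamma_k}1_AR$, and
the last complex has dimension $b/k$ in degree~$n$.
\end{proof}

For a concrete example let $\Gamma$ be the fundamental group of a closed
hyperbolic $3$-manifold fibring over the circle. For every action the
fibration makes $R$ a strongly $\bZ$-graded ring, and $C_R$ satisfies
the equivalent conditions of Theorem~\ref{thm:HS}. For the second action
above, $C_R$ is equivalent to complexes of arbitrarily small total
dimension. For the \textsc{Bernoulli} shift the dimensions in degrees
$1$ and~$2$ stay bounded away from zero.

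\medbreak

The fixed price problem itself was recently answered negatively by means
of a specially constructed amalgam \cite{OAI}. Cost concerns degree one
only. Since $\medim_1^\bZ\leq\mathrm{cost}-1$ \cite[\S1.4]{LLMSU}, the
case $n=1$ of our theorem gives a lower bound for cost, whereas this
inequality yields nothing in the other direction. The closest earlier
work in higher degrees is that of \textsc{Avramidi} and
\textsc{Delzant} \cite{AD}, who bound the number of cells of hyperbolic
groups from below in terms of the minimal displacement. They use a
geometric form of \textsc{Cohn}'s weak algorithm \cite{Cohn}, building
on work of \textsc{Hog-Angeloni}, and we borrow their radii, centres and
extremal graphs. In our setting centres need not be far apart. The
substitute for large displacement is a theorem of \textsc{Fr\k{a}czyk}
\cite{Fra}, who proposed it as a tool for lower bounds on the cost of
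hyperbolic groups. --- We obtain no lower bounds for profinite actions,
and none for homology growth.

\subsection*{Structure of the paper}

The rest of \S1 translates modules over $R$ into families of vector
spaces spread over~$\Gamma$, and attaches to a submodule the set of
centres of its essential vectors, a coarse version of a
\textsc{Gr\"obner} basis.

In \S2 we show that the image of a module of small dimension has a
sparse set of centres. The estimate does not depend on the supports of
the generators, which may be arbitrarily large. It is proved by
deforming the degree function on the graph of the homomorphism, an idea
related to the \textsc{Gr\"obner} walk \cite{CKM}.

In \S3 we show that a module of boundaries with sparse centres can be
lifted with control at infinity. If the module comes from a domination,
such a lift is incompatible with $H^\nu(\Gamma;K\Gamma)\neq0$.

\subsection*{Modules and their fibres}

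From now on $\Gamma$, $K$ and $\Omega=[0,1]^\Gamma$ are as in
Theorem~\ref{thm:main}. Modules are right modules, subsets of $\Omega$
are measurable, and null sets are ignored. Let $X$ denote $\Gamma$ with
a right invariant word metric~$d$, and let $b(r)$ be the cardinality of
a closed ball $B(x,r)$.

A set $S\subseteq\Omega$ is the same thing as an equivariant measurable
family of subsets $S_\omega=\{g\mid g\omega\in S\}$ of~$X$. Equivariant
constructions on subsets of~$X$, such as the $r$-neighbourhood $N_r$,
therefore apply to subsets of~$\Omega$. The {\it fibre\/} $P_\omega$ of
$P=\bigoplus1_{A_i}R$ is the vector space with basis
$\{(i,g)\mid g\omega\in A_i\}$; we call $g$ the {\it position\/} of
$(i,g)$. Letting $\lambda h\in R$ act by
$g\mapsto\lambda(hg\omega)\,hg$ identifies homomorphisms
$f\colon P\to Q$ with equivariant measurable families of linear maps
$f_\omega\colon P_\omega\to Q_\omega$ which move positions a bounded
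distance and have finitely many distinct matrix entries. Such maps
extend to infinite linear combinations of basis elements.

The hypothesis on $K$ and $\Gamma$ is used only in the next lemma.

\begin{lemma}
\label{lem:rank}
Let $f\colon1_AR\to P$ be such that each $f_\omega$ is injective on
infinite linear combinations. Then $\mu(A)\leq\dim P$.
\end{lemma}

\begin{proof}
By linear duality, each coordinate on the source of $f_\omega$ is a
finite linear combination of coordinates of~$f_\omega$. There are only
countably many finite submatrices. So after removing an arbitrarily
small set from~$A$, we can choose these combinations to define a
homomorphism $g\colon P\to1_AR$ with $gf=\id$.

In characteristic~$0$, embed the field generated by the entries of $f$
and~$g$ in~$\mathbb C$. Over the \textsc{von Neumann} algebra of the
action, the idempotent $\id_P-fg$ has trace $\dim P-\mu(A)$, and this
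must be non-negative.

If $\Gamma$ is residually finite, let $\eta>0$. Approximate the sets and
functions defining $A$, $P$, $f$ and $g$ by ones depending on finitely
many coordinates. Evaluate these on independent uniform labels on a
finite quotient $G$ of~$\Gamma$ into which a large ball injects. If the
approximation is good enough we get random matrices $f_G$ and $g_G$
between spaces whose expected dimensions are within $\eta|G|$ of
$\mu(A)|G|$ and $(\dim P)|G|$, such that on average at most $\eta|G|$
columns of $g_Gf_G$ differ from those of the identity. Comparing ranks
gives $\mu(A)\leq\dim P+3\eta$.
\end{proof}

Hyperbolic groups are exact \cite[\S5.3]{BO}, so the following theorem
applies to them.

\begin{theorem}[\textsc{Fr\k{a}czyk} {\cite[Theorem~1.9]{Fra}}]
\label{thm:Fra}
For all $\eta,r>0$ and all $F\subseteq\Omega$ of sufficiently small
measure (depending on $\eta$ and~$r$), there is a random subset
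$F'\subseteq F_\omega$, invariantly coupled with~$F_\omega$, such that
$1\in F'$ with probability at most $\eta\mu(F)$, and such that joining
points of $F_\omega\setminus F'$ at distance at most~$r$ produces only
finite components.
\end{theorem}

\subsection*{Radii and centres}

Write $(y|z)_x$ for the \textsc{Gromov} product. Fix an integer
$\delta\geq1$ such that the equivalent inequalities
\begin{gather}
(x|z)_w\geq\min\{(x|y)_w,(y|z)_w\}-\delta\ ,\label{eq:hyp}\\
d(x,z)+d(y,w)\leq\max\{d(x,y)+d(z,w),\,d(x,w)+d(y,z)\}+2\delta
\label{eq:four}
\end{gather}
hold in~$X$. Constants implied by the symbol $O$ depend only
on~$\delta$. We fix an integer $m$, large in terms of~$\delta$, and
then an integer $L$, large in terms of $\delta$ and~$m$. Recall that if
$Z\subseteq X$ is $O(1)$-quasiconvex and $y\in Z$ is closest to~$x$,
then for $z,z'\in Z$
\begin{equation}
\label{eq:proj}
d(x,z)\geq d(x,y)+d(y,z)-O(1)\ ,\qquad(z|z')_x\geq d(x,Z)-O(1)\ .
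\end{equation}

A {\it weighted space\/} is a vector space $E$ with a basis in which each
element $e$ has a position in~$X$ and an integer {\it height}. We require
that heights are bounded and that each position occurs finitely often.
Fibres are weighted spaces with all heights~$0$ unless stated otherwise.
Let $|e|_x$ be the height of $e$ plus the distance of its position
from~$x$. In \textsc{Gromov} products $e$ stands for its position, so
that $2(e|y)_x=|e|_x+d(x,y)-|e|_y$.

The {\it degree\/} $|v|_x$ of $v\in E$ is the maximum of $|e|_x$ over the
support of~$v$, with $|0|_x=-\infty$. For $v\neq0$ the {\it radius\/} is
$r(v)=\min_x|v|_x$, and any point $c$ attaining the minimum is a {\it
centre}. We have
\begin{equation}
\label{eq:centre}
r(v)+d(x,c)-O(1)\leq|v|_x\leq r(v)+d(x,c)\ .
\end{equation}
Only the first inequality for $d(x,c)>2\delta$ needs proof. If $y$ lies on
$[c,x]$ at distance $2\delta+1$ from~$c$, then \eqref{eq:four} gives
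$r(v)\leq|v|_y\leq\max\{|v|_x-d(x,y)+2\delta,\,r(v)-1\}$, which suffices.

\begin{definition}
Let $M\subseteq E$ be a subspace. A non-zero $v\in M$ is {\it
essential\/} if, for some $x\in X$, it is not a sum of vectors $u\in M$
with $(|u|_x,r(u))$ lexicographically smaller than $(|v|_x,r(v))$. Let
$\Cen(M)$ be the set of all centres of essential vectors. A set
$S\subseteq X$ {\it controls\/} $M$ if, for every $x\in X$, every $v\in M$
is a sum of vectors $u\in M$ which have a centre in~$S$ and satisfy
$|u|_x\leq|v|_x+1$.
\end{definition}

By lexicographic induction $\Cen(M)$ controls~$M$, even with
$|u|_x\leq|v|_x$. If $M$ is the image of a homomorphism of marked
projectives, the subspace of $M_\omega$ supported in a given finite set
is a measurable function of $\omega$ with countably many values. Hence
the sets $\Cen(M_\omega)$ define a measurable set
$\Cen(M)\subseteq\Omega$, and on it an essential vector with centre~$1$
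can be chosen as a measurable function with countably many values.

\section{Small dimension implies sparse centres}

The aim of this section is the following result.

\begin{theorem}
\label{thm:sparse}
There are $\varepsilon_0,C_0>0$, depending only on~$\Gamma$, such that
every homomorphism $f\colon P\to Q$ of marked projectives with
$\dim P\leq\varepsilon_0$ satisfies $\mu(\Cen(\im f))\leq C_0\dim P$.
\end{theorem}

\subsection*{Closed sets and their blocks}

Put $q=17\delta$. We say that $x$ is {\it spanned\/} by $y$ and $y'$ if
$d(y,y')\leq L$ and $x$ lies on a geodesic from $y$ to~$y'$, at distance
at least~$q$ from both. For $Y\subseteq X$ let $Y^0=Y$, and obtain
$Y^{k+1}$ from $Y^k$ by adding all points spanned by two of its points.
The {\it closure\/} of $Y$ is $\overline Y=\bigcup_kY^k$, and the {\it
stage\/} of a point of $\overline Y$ is the first $k$ at which it appears.
The {\it blocks\/} of a closed set are the classes of the equivalence
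relation generated by $d\leq L$. Distinct blocks are more than $L$ apart.

\begin{lemma}
Blocks are $O(1)$-quasiconvex.
\end{lemma}

\begin{proof}
Let $Z$ be a block. A geodesic of length at most $L$ between points of
$Z$ lies in $N_q(Z)$. Join two given points of $Z$ by a shortest edge path
in~$N_q(Z)$. A subpath from $u$ to~$u'$ of length at most $L-2q$ has
length at most $d(u,u')+4q$, by comparison with the path through points
of $Z$ closest to $u$ and~$u'$. As $L$ is large, the stability of local
quasigeodesics \cite[Ch.~3]{CDP} shows that the path is at
\textsc{Hausdorff} distance $O(1)$ from any geodesic with the same ends.
\end{proof}

The next lemma is a relative of the linear bound for volumes of hyperbolic
convex hulls \cite{BE}.

\begin{lemma}
\label{lem:finite}
There are numbers $\theta(\ell)>0$, tending to $0$ as $\ell\to\infty$,
such that for every finite $Y\subseteq X$ at most $\theta(\ell)|Y|$ points
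$x$ satisfy $x\in\overline{Y\setminus B(x,\ell)}$.
\end{lemma}

\begin{proof}
Take \textsc{Gromov} products at $1\in X$, put $|x|=d(1,x)$, and write
$x\prec_ay$ if $(x|y)\geq|x|-a$. By \eqref{eq:hyp} and induction from the
far end, a chain $x_0\prec_ax_1\prec_a\dots\prec_ax_k$ with
$|x_{i+1}|\geq|x_i|+\delta$ satisfies $x_0\prec_{a+\delta}x_k$.

If $x$ is spanned by two points, then by \eqref{eq:four} one of them,
say~$y$, has $|y|\geq|x|+d(x,y)-2\delta$; in particular $x\prec_\delta y$.
So from any $x\in\overline Y$ there is a chain
$x=x_0,\dots,x_k=y^*\in Y$ in $\overline Y$, with steps of length at
most~$L$, with $|x_i|$ increasing, and with $x_i\prec_{2\delta}x_j$ for
$i\leq j$. In particular $\overline Y$ is finite.

We claim that if $x\in\overline Y$ and $d(x,Y)>10L$, then $x$ has two {\it
children\/} $x',x''\in\overline Y$: both satisfy $x\prec_{4\delta}\cdot$
and $|x|+2L\leq|\cdot|\leq|x|+9L$, and no point $u$ satisfies both
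$x'\prec_{5\delta}u$ and $x''\prec_{5\delta}u$.

Take a chain as above, so that $|y^*|\geq|x|+9L$. Let $V$ be the set of
$p\in\overline Y$ with $p\prec_{7\delta}y^*$. For $p,p'\in V$ we have
\begin{equation}
\label{eq:tube}
d(p,p')\leq\big||p|-|p'|\big|+16\delta\ .
\end{equation}
Some $x_i$ lies in the range $|x|+3L\leq|\cdot|\leq|x|+6L$. Among the
points of $V$ in this range choose $p$ of minimal stage. By
\eqref{eq:tube} we have $d(x,p)<10L$, so $p\notin Y$, and $p$ is spanned by
points $y,y'$ of smaller stage. If both were in~$V$, then \eqref{eq:tube}
and $q>16\delta$ would force $|p|$ to lie between $|y|$ and~$|y'|$. One of
$y,y'$ would then be in the range, contrary to the choice of~$p$. So we
may assume $y\notin V$. Put $x'=y$, and let $x''$ be an $x_i$ with
$|x|+8L\leq|x_i|\leq|x|+9L$. Applying \eqref{eq:hyp} along $x,y^*,p,x'$
gives $x\prec_{4\delta}x'$. If a point $u$ as in the claim existed, applying
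it along $x',u,x'',y^*$ would give $x'\in V$. This proves the claim.

Now let $x\in\overline{Y\setminus B(x,\ell)}$. Apply the claim repeatedly to
the set $Y\setminus B(x,\ell)$. We obtain a finite binary tree with root~$x$
whose leaves $u$ are distinct points of $N_{10L}(Y)$, with
$x\prec_{5\delta}u$ and $|u|-|x|\geq\ell-11L$. The sum of
$2^{-\mathrm{depth}}$ over the leaves is~$1$, whence
$\sum_u2^{-(|u|-|x|)/9L}\geq1$. For given $u$ and~$j$, the points $x$ with
$x\prec_{5\delta}u$ and $|x|=|u|-j$ are at most $12\delta$ apart. Summing
over $x$ proves the lemma with
$\theta(\ell)=b(10L)\,b(12\delta)\sum_{j\geq\ell-11L}2^{-j/9L}$.
\end{proof}

Call $x\in X$ {\it $\ell$-enclosed\/} by $S$ if
$\overline{S\setminus B(x,\ell)}$ meets $B(x,L)$.

\begin{proposition}
\label{prop:closure}
There is $C_1>0$ such that $\mu(\overline S)\leq C_1\mu(S)$ for all
$S\subseteq\Omega$ of sufficiently small measure. For each $\kappa>0$ there
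is an~$\ell$ such that, for all $S$ of sufficiently small measure, the set of
points $\ell$-enclosed by $S$ has measure at most $\kappa\mu(S)$.
\end{proposition}

\begin{proof}
Let $\Theta_\ell(F)$ be the set of points $x$ lying in the closure of
$F\cap B(x,\ell+L)\setminus B(x,\ell)$. Apply Theorem~\ref{thm:Fra} with
$r=2(\ell+L)$ and $\eta=\theta(\ell)/b(\ell+L)$. If
$x\in\Theta_\ell(F_\omega)$ is not within $\ell+L$ of~$F'$, then
$F_\omega\cap B(x,\ell+L)$ lies in a single finite component~$Y$. Let $x$
spread unit mass evenly over~$Y$. By Lemma~\ref{lem:finite} each point of $Y$
receives at most $\theta(\ell)$. So the mass transport principle gives, for
$\mu(F)$ small in terms of~$\ell$,
\[
\mu(\Theta_\ell(F))\leq2\theta(\ell)\,\mu(F)\ .
\]

A spanned point is within $L$ of the points spanning it. By induction on the
stage, $x\in(S\setminus B(x,\ell))^k$ therefore implies
$x\in\Theta_\ell(S^k)$. Hence $S^k\subseteq N_\ell(S)\cup\Theta_\ell(S^k)$.
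Choose $\ell$ with $\theta(\ell)\leq1/4$ and put $C_1=2b(\ell)$. Then
$\mu(S^k)\leq C_1\mu(S)$ whenever $\mu(S^k)$ is below a fixed threshold. Since
$\mu(S^{k+1})\leq b(L)\mu(S^k)$, the threshold is never reached if $\mu(S)$ is
small enough. This proves the first assertion.

For any $\ell\geq L$, the $\ell$-enclosed points lie in
$N_L(\Theta_{\ell-L}(\overline S))$. For small $\mu(S)$ this set has measure at
most $2b(L)\theta(\ell-L)C_1\mu(S)$, and the second assertion follows.
\end{proof}

\subsection*{Division along blocks}

In this subsection we work in a single weighted space~$E$. The first lemma is
a variant of the estimates for extremal graphs in \cite[\S3]{AD}.

\begin{lemma}
\label{lem:cluster}
Let $x\in X$, $t\in\mathbb R$ and $0\leq a\leq L-10\delta$. Let $y_0,\dots,y_k$
be points more than $L$ apart, with $y_0$ closest to~$x$, and let $w_i$ be
vectors with $|w_i|_{y_i}\leq t-d(x,y_i)+a$. Join $i$ and $j$ if the supports of
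$w_i$ and $w_j$ share an element $e$ with $|e|_x\geq t$. If the resulting graph
is connected, then for all~$i$
\begin{align*}
d(x,y_i)&\geq d(x,y_0)+d(y_0,y_i)-a-6\delta\ ,\\
|w_i|_{y_0}&\leq t-d(x,y_0)+2a+6\delta\ .
\end{align*}
\end{lemma}

\begin{proof}
Take \textsc{Gromov} products at~$x$, and put $|y|=d(x,y)$ and $a'=a/2+\delta$.
An element $e$ of the support of $w_i$ with $|e|_x\geq t$ has
$(e|y_i)\geq|y_i|-a/2$. So $(y_i|y_j)\geq\min\{|y_i|,|y_j|\}-a'$ if $i$ and $j$
are joined. The first assertion says that $(y_0|y_i)\geq|y_0|-a'-2\delta$, and it
implies the second.

We use induction on~$k$. Remove the vertex~$0$ and consider the component
of~$i$. Let $y'$ be its point closest to~$x$, and let $y$ be a point of it joined
to~$y_0$. The inductive hypothesis and \eqref{eq:hyp} give
$(y_0|y')\geq|y_0|-a'-3\delta$. As $d(y_0,y')>L$, this implies
$|y'|\geq|y_0|+2\delta$. Consequently $(y_0|y)$, $(y|y')$ and $(y'|y_i)$ are all
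at least $|y_0|-a'$, and two applications of \eqref{eq:hyp} finish the proof.
\end{proof}

Let $M\subseteq E$ be controlled by~$S$, and let $h\colon X\to\mathbb R$ be
$\frac12$-\textsc{Lipschitz}.

\begin{lemma}
\label{lem:expand}
There is a positive constant $c_0=O(1)$ with the following property. If $u\in M$
and $|u|_y\leq h(y)-k$ for some~$y$, then $u$ is a sum of vectors $u_i\in M$
with centres $s_i\in S$ such that $r(u_i)\leq h(s_i)-k+c_0$, and
$|u_i|_z\leq|u|_z+c_0$ for all~$z$.
\end{lemma}

\begin{proof}
Let $c$ be a centre of~$u$. By \eqref{eq:centre}, $r(u)\leq h(c)-k+O(1)$. Control,
applied at the point~$c$, gives summands with $|u_i|_c\leq r(u)+1$, and hence with
$r(u_i)+d(c,s_i)\leq r(u)+O(1)$. Both assertions follow using \eqref{eq:centre}.
\end{proof}

Call a vector $u$ {\it low\/} if $|u|_y\leq h(y)-c_0-1$ for some~$y$. The {\it
excess\/} of a basis element over a block $Z$ is
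\[
\ex_Z(e)=\min_{z\in Z}\big(|e|_z-h(z)\big)\ ,
\]
and $\ex_Z(u)$ is the maximum over the support of~$u$. A vector with a centre
$s\in Z$ and radius at most $h(s)$ has $\ex_Z\leq0$.

\begin{proposition}[Division]
\label{prop:division}
Fix a closed set, a point $x$ and a number~$t_0$, and let $y_Z$ denote a point of
the block $Z$ closest to~$x$. Suppose that $h(s)+d(x,s)\leq t_0$ for all $s\in S$
outside the closed set. Let $v=\sum_Zw_Z$ be a finite sum with $w_Z\in M$ and
$\ex_Z(w_Z)\leq0$, and put $t_1=\max\{t_0,|v|_x\}$. Then $v=w_*+\sum_Zw'_Z$, a
finite sum of elements of~$M$, where
\begin{enumerate}
\item $|w_*|_x\leq t_0$ and $|w'_Z|_{y_Z}\leq t_1-d(x,y_Z)+O(m)$;
\item $w_Z-w'_Z$ is a sum of low vectors $u\in M$ with $\ex_Z(u)\leq L$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $c_1=c_0+2\delta$. We repeatedly rewrite $v$ as the sum of a remainder $w_*$
and of vectors which are assigned to blocks.

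{\it Step 1: dispersal.} Suppose $U\in M$ has $\ex_Z(U)\leq c_1$ and has a centre $c$
with $d(c,Z)>m$. Choose $p\in Z$ and $e$ in the support of $U$ with $|e|_p=|U|_p$.
By \eqref{eq:centre}, $|e|_c=r(U)+O(1)$ and $(e|p)_c=O(1)$. Let $z\in Z$ realise
$\ex_Z(e)$. Since $(p|z)_c\geq m-O(1)$ by \eqref{eq:proj}, inequality
\eqref{eq:hyp} gives $(e|z)_c=O(1)$. Thus
\[
r(U)\leq|e|_z-d(c,z)+O(1)\leq h(z)-d(c,z)+O(1)\leq h(c)-m/2+O(1)\ .
\]
So $U$ is low, and so are its summands from Lemma~\ref{lem:expand}. To {\it
disperse\/} $U$ means to assign each summand to the block containing its centre
$s_i$, or to add it to $w_*$ if there is no such block. In the first case the
summand has negative excess over its block. In the second its degree at $x$ is at
most~$t_0$.

{\it Step 2: the invariant.} We maintain a number $t$ such that every vector $w$
assigned to a block $Z$ satisfies
\begin{itemize}
\item[(a)] $|w|_x\leq t$, and $w$ has a centre within $m$ of~$Z$;
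\item[(b)] $\ex_Z(e)\leq\max\{0,\,|e|_x-t+c_1\}$ for all $e$ in the support of~$w$.
\end{itemize}
Initially we assign $w_Z$ to~$Z$, disperse it if it has no centre within $m$ of~$Z$,
and take $t$ large. Let $W_Z$ be the sum of the vectors assigned to~$Z$. Then
$\ex_Z(W_Z)\leq c_1$, and (a), \eqref{eq:proj} and \eqref{eq:centre} give
\begin{equation}
\label{eq:W}
|W_Z|_{y_Z}\leq t-d(x,y_Z)+O(m)\ .
\end{equation}
If $t\leq t_1+m$ we stop and put $w'_Z=W_Z$, which gives~(1).

Otherwise call $e$ {\it high\/} if $|e|_x\geq t-m$. No high element occurs in
$v-w_*$. Join two blocks if the supports of their vectors $W_Z$ share a high
element. For each component of this graph, the sum $U$ of its vectors $W_Z$ contains
no high element. Replace these vectors by~$U$, assign $U$ to a block $Z_0$ of the
component closest to~$x$, and disperse $U$ if it has no centre within $m$ of~$Z_0$.
All degrees at $x$ are now at most $t'=t-m+c_0$. In Step~3 we check that $U$
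satisfies~(b) for $Z_0$ and~$t'$. This justifies the dispersal and restores the
invariant. As $t'\leq t-1$, the process terminates.

{\it Step 3: verification of\/} (b). Elements of the support of $W_{Z_0}$
satisfy~(b) for~$t'$, as $t'<t$. Let $Z\neq Z_0$ be another block of the component.
Remove $Z_0$ from the graph, consider the component containing~$Z$, and among its
points $y_{Z'}$ let $y$ be closest to~$x$. Some vector of this smaller component
shares a high element $e$ with~$W_{Z_0}$. Lemma~\ref{lem:cluster}, applied to the
smaller component with threshold $t-m$, bounds both $|e|_y$ and $|W_Z|_y$ by
$t-d(x,y)+O(m)$. As $e$ is high, it follows that
\[
(e|x)_y=O(m)\qquad\text{and}\qquad|W_Z|_y\leq|e|_y+O(m)\ .
\]
Let $z\in Z_0$ realise $\ex_{Z_0}(e)$. Lemma~\ref{lem:cluster}, applied to the whole
component, gives $(x|y_{Z_0})_y\geq L-O(m)$, and \eqref{eq:proj} gives
$(y_{Z_0}|z)_y\geq L-O(1)$. By \eqref{eq:hyp} we get first $(x|z)_y\geq L-O(m)$ and
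then $(e|z)_y=O(m)$. Therefore
\begin{equation}
\label{eq:moved}
|W_Z|_y+d(y,z)\leq|e|_z+O(m)\leq h(z)+O(m)\ .
\end{equation}
Now let $e'$ be in the support of~$W_Z$. The estimates above show that
\[
d(x,z)+|e|_y+|e'|_y\leq|e|_x+|e|_z-2(x|z)_y+O(m)\leq|e|_x+|e|_z-L\ .
\]
Applying \eqref{eq:four} to $x$, $z$ and the positions of $e$ and~$e'$ yields
\[
|e'|_z-|e|_z\leq\max\{|e'|_x-|e|_x,\,-L\}+2\delta\ .
\]
We know that $\ex_{Z_0}(e)\leq c_1$. Since $e$ is high and satisfies~(b), also
$\ex_{Z_0}(e)-|e|_x\leq m-t$. Hence
\[
\ex_{Z_0}(e')\leq\max\{|e'|_x+m-t+2\delta,\,0\}=\max\{|e'|_x-t'+c_1,\,0\}\ ,
\]
as required.

Finally, \eqref{eq:moved} and $d(y,z)>L$ show that the vector $W_Z$ moved from $Z$
to $Z_0$ is low and has $\ex_{Z_0}\leq L$. Together with Step~1 this shows that every
vector gained or lost by a block is low, with excess at most $L$ over that block.
This proves~(2).
\end{proof}

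\begin{corollary}
\label{cor:essential}
Let $S$ control~$M$, and let $v\in M$ be essential, with a centre $c$ that is not
$\ell$-enclosed by~$S$. Put $h(z)=r(v)-2\ell-L+d(c,z)/2$. Then $v$ is not a sum of
low vectors of~$M$.
\end{corollary}

\begin{proof}
Suppose it is. We use the closed set $\overline{S\setminus B(c,\ell)}$, the
point~$c$, and $t_0=r(v)-L$; the hypothesis of Proposition~\ref{prop:division} on~$S$
holds. By Lemma~\ref{lem:expand}, $v$ is the sum of a vector of degree at most $t_0$
at~$c$ and of vectors with non-positive excess over blocks. The proposition then
gives $v=w_*+\sum w'_Z$ with
\[
|w_*|_c\leq r(v)-L\ ,\qquad|w'_Z|_{y_Z}\leq r(v)-d(c,y_Z)+O(m)\ .
\]
Here $d(c,y_Z)>L$, because $c$ is not $\ell$-enclosed.

Let $x$ be any point and put $t=|v|_x=r(v)+d(x,c)+O(1)$. Then $|w_*|_x<t$. Consider
the blocks with $|w'_Z|_x\geq t$. They satisfy
\[
d(x,y_Z)\geq d(x,c)+L-O(m)\ ,\qquad|w'_Z|_{y_Z}\leq t-d(x,y_Z)+O(m)\ .
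\]
Form the graph of Lemma~\ref{lem:cluster} on these blocks, and let $u$ be the sum of
the $w'_Z$ over one component. Elements of degree greater than $t$ cancel within each
component, so $|u|_x\leq t$. By the lemma, $u=0$ or $r(u)\leq r(v)-L+O(m)<r(v)$. All
remaining summands of $v$ have degree less than $t$ at~$x$. As $x$ was arbitrary, $v$
is not essential, a contradiction.
\end{proof}

\subsection*{From small dimension to sparse centres}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Let $M\subseteq P\oplus Q$ be the graph of~$f$, with elements $\hat p=(p,f(p))$. For
$s\in\bZ$ give the basis of $P_\omega$ height~$0$ and that of $Q_\omega$ height~$s$.
Let $S_s\subseteq\Omega$ be the set $\Cen(M)$ for these heights.

If $-s$ exceeds the distance by which $f$ moves positions, then $|\hat p|_x=|p|_x$
for all $p$ and~$x$. An essential vector then has radius~$0$, and its centre is the
position of a basis element of~$P_\omega$. So $\mu(S_s)\leq\dim P$ for $s\ll0$.

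Passing from $s$ to $s+1$ raises each degree by $0$ or~$1$, and by \eqref{eq:centre}
moves centres by at most some $c_2=O(1)$. Hence $S=N_{c_2}(S_s)$ controls $M$ for
the parameter $s+1$. Choose $\ell$ by Proposition~\ref{prop:closure} for
$\kappa=1/(2b(c_2))$, and put $r_0=4\ell+4L$. We claim that if $\mu(S_s)$ is below a
threshold depending only on~$\Gamma$, then
\begin{equation}
\label{eq:step}
\mu(S_{s+1})\leq b(r_0)\dim P+\tfrac12\mu(S_s)\ .
\end{equation}

The points $\ell$-enclosed by $S$ account for the second term. As the action is
free, the rest of $S_{s+1}$ can be partitioned into $b(r_0)$ sets $A$ such that
distinct points of $A_\omega$ are more than $r_0$ apart
\cite[Proposition~4.6]{KST}. We must show $\mu(A)\leq\dim P$ for each of them. After
removing an arbitrarily small set from~$A$, we can choose essential vectors
$\hat p_c$ with centre $c\in A_\omega$ so that $c\mapsto p_c$ defines a homomorphism
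$1_AR\to P$. In particular their radii are bounded. By Lemma~\ref{lem:rank} it is
enough to exclude a non-trivial, possibly infinite, relation $\sum\lambda_cp_c=0$.

Given such a relation, choose $c$ with $\lambda_c\neq0$ and $r(\hat p_c)$ maximal.
Let $h$ be the function of Corollary~\ref{cor:essential} for $v=\hat p_c$. Every
other $\hat p_{c'}$ occurring in the relation is low, since
$h(c')\geq r(\hat p_c)+L$. The finite sum $p=\sum_{c'\in B(c,k)}\lambda_{c'}p_{c'}$
is the negative of the sum of the remaining terms, so the distance from $c$ to its
support tends to infinity with~$k$. Now $\hat p$ is a linear combination of the
vectors $\hat e$, with $e$ in that support, and the degree of $\hat e$ at the
position of $e$ is bounded independently of~$e$. So these $\hat e$ are low for
large~$k$. It follows that $\hat p_c$ is a sum of low vectors, contrary to
Corollary~\ref{cor:essential}. This proves \eqref{eq:step}.

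Put $C_0=2b(r_0)$, and choose $\varepsilon_0$ so that $C_0\varepsilon_0$ is below the
threshold. By induction, $\mu(S_s)\leq C_0\dim P$ for all~$s$.

Finally let $v=f_\omega(p)$ be essential in $\im f_\omega$, as witnessed by the
point~$x$, and let $c$ be a centre of~$v$. We have $|\hat p|_y\geq|v|_y+s$ for
all~$y$, and for large $s$ equality holds at $x$ and at~$c$. Then $c$ is a centre of
$\hat p$, and $r(\hat p)=r(v)+s$. A decomposition of $\hat p$ into lexicographically
smaller vectors would project to such a decomposition of~$v$, so $\hat p$ is
essential. Thus $\Cen(\im f)\subseteq\liminf_{s\to\infty}S_s$, and the theorem follows
from \textsc{Fatou}'s lemma.
\end{proof}

\section{Sparse centres rule out domination}

We now take for $C$ the ordered \textsc{Rips} complex, which in degree $i$ is spanned
by the $(i+1)$-tuples in $X$ of diameter at most $4\delta$. It is a free resolution of
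finite type, and every fibre of $C_R$ is~$C$. The position of a simplex is its first
vertex. The usual contraction of the \textsc{Rips} complex
\cite[III.$\Gamma$.3.23]{BH} fills a reduced cycle using only vertices on geodesics
between the vertices of the cycle. With \eqref{eq:hyp} this gives:

\begin{lemma}
\label{lem:fill}
A reduced cycle whose vertices $y$ satisfy $(y|p)_x\geq\rho$ bounds a chain whose
vertices satisfy $(y|p)_x\geq\rho-O(1)$.\qed
\end{lemma}

\subsection*{Lifting boundaries with control}

\begin{proposition}
\label{prop:lift}
Let $n\geq1$, let $M\subseteq\partial C_n$ be a subspace controlled by~$S$, and let
$\rho\geq0$ and $T\geq L$ be integers. Suppose $d(x,\overline S)\geq\rho$. Then there
are a subspace $A\subseteq M$ and a linear map $\sigma\colon A\to C_n$ with
$\partial\sigma=\id$ and the following property. If $p$ is sufficiently far from~$x$,
and $v\in M$ has $|v|_p\leq T-c_0-1$, then $v\in A$ and every vertex $y$ of
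$\sigma(v)$ satisfies $(y|p)_x\geq\rho-O(1)$.
\end{proposition}

The essential point is that the last estimate does not involve~$T$.

\begin{proof}
Put $\Delta=TL$ and $k=\rho+(T+2)\Delta+6T$, and define
\[
h(z)=\min\{T,\,(d(x,z)-k)/2\}\ .
\]
For a block $Z$ of $\overline S$ let $\tilde Z=\bigcup_{z\in Z}B(z,h(z)+L)$. Its points
are within $2T$ of $Z$ and at least $k-4T$ from~$x$. Call $Z$ and $Z'$ {\it
adjacent\/} if $d(\tilde Z,\tilde Z')\leq3T$. \textsc{Gromov} products are taken
at~$x$.

{\it Step 1: if $Z_0,\dots,Z_j$ are consecutively adjacent and $j\leq T$, then any two
points of $\bigcup\tilde Z_i$ have product at least $\rho-O(1)$.} Choose $\tau$ among
$\rho,\rho+\Delta,\dots,\rho+(T+1)\Delta$ such that no $d(x,Z_i)$ lies in
$(\tau,\tau+\Delta]$. Call $Z_i$ {\it near\/} if $d(x,Z_i)\leq\tau$.

We can move along the chain in $O(T)$ steps of two kinds. A step of the first kind has
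length at most $3T$ and joins points at least $k-4T$ from~$x$, so their product is at
least $k-6T\geq\tau+\Delta$. A step of the second kind joins two points of one block.
If that block is not near, their product is at least $\tau+\Delta-O(1)$ by
\eqref{eq:proj}. By \eqref{eq:hyp}, the ends of a path with no step of the second kind
in a near block have product at least $\tau+\Delta-O(T)\geq\tau$.

Suppose $z$ and $z'$ lie in near blocks and $(z|z')\geq\tau$. The points at distance
$\tau$ from $x$ on $[x,z]$ and $[x,z']$ are within $O(1)$ of each other and of the
respective blocks, so the blocks coincide. Hence the chain contains at most one near
block, possibly repeated. If there is none we are done. Otherwise every point of
$\bigcup\tilde Z_i$ has product at least $\tau$ with a point of the near block, and
\eqref{eq:proj} completes the step.

{\it Step 2: a direct sum decomposition.} For integers $j\geq0$ put
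\[
A_j(Z)=\{w\in M\mid\ex_Z(w)\leq-j\}\qquad\text{and}\qquad A_j=\sum_ZA_j(Z)\ .
\]
Elements of $A_j(Z)$ have their positions in~$\tilde Z$, and $A_j=0$ for $j>T$. Suppose
$\sum_Zw_Z=0$ with $w_Z\in A_j(Z)$. Apply Proposition~\ref{prop:division} with $h-j$
in place of~$h$, and with $t_0$ so negative that (1) forces $w'_Z=0$. By~(2), $w_Z$ is
a sum of vectors which are low for $h-j$ and have their positions in~$\tilde Z$. These
have radius at most~$T$, so Lemma~\ref{lem:expand} shows that
\[
w_Z\in\sum_{Z'\text{ adjacent to }Z}A_{j+1}(Z')\ .
\]
Choose a complement $V_j(Z)$ of $A_j(Z)\cap A_{j+1}$ in $A_j(Z)$. Since
$A_{j+1}(Z)\subseteq A_j(Z)$, what we have just proved implies
\[
A_j=A_{j+1}\oplus\bigoplus_ZV_j(Z)\ ,\qquad
A_j(Z)\subseteq V_j(Z)+\sum_{Z'\text{ adjacent to }Z}A_{j+1}(Z')\ .
\]

{\it Step 3: the lift.} Let $A=A_0=\bigoplus_{j,Z}V_j(Z)$. Define $\sigma$ on a basis of
each $V_j(Z)$ by Lemma~\ref{lem:fill}. By Step~1 we can arrange that the vertices of the
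fillings have product at least $\rho-O(1)$ with every point of~$\tilde Z$. By Step~2,
an element of $A_0(Z)$ involves only summands $V_j(Z')$ with $Z'$ at most $T$ adjacency
steps from~$Z$. So by Step~1 again, the vertices of its image under $\sigma$ have product
at least $\rho-O(1)$ with every point of~$\tilde Z$.

If $p$ is far from~$x$ then $h(p)=T$, so a vector $v$ as in the statement is low. By
Lemma~\ref{lem:expand} it is a sum of vectors in spaces $A_0(Z)$ with positions within
$T$ of~$p$. For each of these blocks, $p$ has product at least $\rho$ with a point
of~$\tilde Z$. The assertion follows from \eqref{eq:hyp}.
\end{proof}

\subsection*{From sparse centres to the lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $0<n<\nu$ and $x=1$. The group $H^\nu(\Gamma;K\Gamma)$ is computed by finitely
supported cochains on~$C$. As it is non-zero, linear duality provides a finitely
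supported $\nu$-cocycle $\gamma$ and a locally finite $\nu$-cycle $\zeta$ with
$\gamma(\zeta)=1$. Choose an integer $\rho$ which is large in terms of $\delta$, $\nu$
and the support of~$\gamma$. By Theorem~\ref{thm:sparse} and
Proposition~\ref{prop:closure} there is $\varepsilon>0$ such that the closure of
$\Cen(\im f)$ has measure less than $1/b(\rho)$ whenever the source of $f$ has dimension
less than~$\varepsilon$. We show that $\medim^K_n(\Omega)\geq\varepsilon$.

Suppose otherwise. Then there are augmentation preserving chain maps
$\alpha\colon C_R\to D$ and $\beta\colon D\to C_R$, in degrees at most~$n$, with
$\dim D_n<\varepsilon$. Let $f=\partial\beta\colon D_n\to(C_R)_{n-1}$. By the choice of
$\varepsilon$ there is an $\omega$ such that $M=\im f_\omega$ is controlled by a set $S$
with $d(x,\overline S)>\rho$. The chain map $\varphi=(\beta\alpha)_\omega$ moves simplices
a bounded distance, and $\partial\varphi(C_n)\subseteq M$. Apply
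Proposition~\ref{prop:lift}, with $T$ so large that
$|\partial\varphi(e)|_p\leq T-c_0-1$ for every $n$-simplex $e$ with position~$p$.

Let $C'\subseteq C$ be spanned by the simplices lying outside a sufficiently large ball
about~$x$. Define $\psi\colon C'\to C$ by
\[
\psi_i=\varphi_i\quad(i<n)\ ,\qquad\psi_n=\sigma\partial\varphi_n\ ,\qquad
\psi_i=0\quad(i>n)\ .
\]
This is an augmentation preserving chain map, because
$\partial\psi_n=\partial\varphi_n=\varphi_{n-1}\partial$ and
$\psi_n\partial=\sigma\varphi_{n-1}\partial\partial=0$. For each simplex $e$ of~$C'$, all
vertices $y$ of $e$ and of $\psi(e)$ satisfy $(y|e)_x\geq\rho-O(1)$.

We construct a chain homotopy $H$ between the inclusion and $\psi$ by induction on the
degree, using Lemma~\ref{lem:fill} to fill the reduced cycle $e-\psi(e)-H(\partial e)$.
For $e$ of degree $i<\nu$, the vertices $y$ of $H(e)$ satisfy
\[
d(x,y)\geq(y|e)_x\geq\rho-O(i+1)\ .
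\]
By the choice of~$\rho$, the cocycle $\gamma$ vanishes on $H(C'_{\nu-1})$.

Let $\zeta_0$ be the part of $\zeta$ with positions in a ball so large that
$\gamma(\zeta_0)=1$ and $\partial\zeta_0\in C'$. Then $\psi(\partial\zeta_0)=0$. This is
clear if $\nu-1>n$, and if $\nu-1=n$ it holds because $\psi_n=\sigma\varphi_{n-1}\partial$
vanishes on cycles. Hence $\zeta_0-H(\partial\zeta_0)$ is a finite cycle, and therefore a
boundary. But the cocycle $\gamma$ takes the value $1$ on it. This contradiction proves
the theorem.
\end{proof}

\raggedright

\begin{thebibliography}{LLMSU25}

\bibitem[AD23]{AD}
Grigori Avramidi and Thomas Delzant.
\newblock Group rings and hyperbolic geometry.
\newblock arXiv:2309.16791.

\bibitem[BE12]{BE}
Itai Benjamini and Ronen Eldan.
\newblock Convex hulls in the hyperbolic space.
\newblock {\em Geom. Dedicata}, 160:365--371, 2012.

\bibitem[BH99]{BH}
Martin~R. Bridson and Andr\'e Haefliger.
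\newblock {\em Metric spaces of non-positive curvature}.
\newblock Springer-Verlag, Berlin, 1999.

\bibitem[BO08]{BO}
Nathanial~P. Brown and Narutaka Ozawa.
\newblock {\em $C^*$-algebras and finite-dimensional approximations}.
\newblock American Mathematical Society, Providence, RI, 2008.

\bibitem[CDP90]{CDP}
Michel Coornaert, Thomas Delzant, and Athanase Papadopoulos.
\newblock {\em G\'eom\'etrie et th\'eorie des groupes}.
\newblock Lecture Notes in Mathematics 1441. Springer-Verlag, Berlin, 1990.

\bibitem[CKM97]{CKM}
St\'ephane Collart, Michael Kalkbrener, and Daniel Mall.
\newblock Converting bases with the Gr\"obner walk.
\newblock {\em J. Symbolic Comput.}, 24:465--469, 1997.

\bibitem[Coh64]{Cohn}
Paul~M. Cohn.
\newblock Free ideal rings.
\newblock {\em J. Algebra}, 1:47--69, 1964.

\bibitem[Fra25]{Fra}
Miko{\l}aj Fr\k{a}czyk.
\newblock Infinitesimal containment and sparse factors of iid.
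\newblock arXiv:2512.09301.

\bibitem[HS17]{HS}
Thomas H\"uttemann and Luke Steers.
\newblock Finite domination and Novikov homology over strongly $\bZ$-graded rings.
\newblock {\em Israel J. Math.}, 221:661--685, 2017.

\bibitem[KST99]{KST}
Alexander~S. Kechris, S{\l}awomir Solecki, and Stevo Todorcevic.
\newblock Borel chromatic numbers.
\newblock {\em Adv. Math.}, 141:1--44, 1999.

\bibitem[LLMSU25]{LLMSU}
Kevin Li, Clara L\"oh, Marco Moraschini, Roman Sauer, and Matthias Uschold.
\newblock The cheap embedding principle: Dynamical upper bounds for homology growth.
\newblock arXiv:2508.01347.

\bibitem[LP24]{LP}
Claudio Llosa Isenrich and Pierre Py.
\newblock Subgroups of hyperbolic groups, finiteness properties and complex hyperbolic
lattices.
\newblock {\em Invent. Math.}, 235:233--254, 2024.

\bibitem[L{\"u}c94]{Lue}
Wolfgang L\"uck.
\newblock $L^2$-Betti numbers of mapping tori and groups.
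\newblock {\em Topology}, 33(2):203--214, 1994.

\bibitem[Ope26]{OAI}
OpenAI.
\newblock A group without fixed price.
\newblock Preprint, github.com/openai/math, October 2026.

\bibitem[Ran95]{Ran}
Andrew Ranicki.
\newblock Finite domination and Novikov rings.
\newblock {\em Topology}, 34(3):619--632, 1995.

\end{thebibliography}
\end{document}
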